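\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym, amsfonts}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Li}{{\rm Li}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\md}[1]{\,({\rm mod~}#1)}

\title{Square-root cancellation in the distribution of the order and index
of $g({\rm mod~}p)$ over residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification}. 11N37, 11N69, 11R45, 11L40}}

\begin{abstract}
\noindent Moree counted, under the Generalized Riemann Hypothesis (GRH), the
primes $p\le x$ for which the order of a rational number $g$ modulo $p$ lies
in a given residue class, with error $O_g(x/\log^{3/2}x)$. Under the same
hypothesis we show that the root mean square of this error over the integers
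$2\le|g|\le H$ is $O(x^{1/2+\epsilon}\log H)$ as soon as $H\ge x^{9/5}$. The
exponent $1/2$ is best possible. The main tool is a large sieve inequality for
characters of order $k$ that is uniform in $k$. We also bound the total error
over an arbitrary set of pairwise multiplicatively independent rational bases.
\end{abstract}

\section{Introduction}
\label{intro}
In this paper $g=g_1/g_2$ is a rational number in lowest terms, different from
$0$ and $\pm1$, and the letters $p$ and $q$ are reserved for primes. For
$p\nmid g_1g_2$ we write $\ord_g(p)$ for the {\it order} of $g$ modulo $p$ and
$r_g(p)=(p-1)/\ord_g(p)$ for its {\it index}. Any condition on these two
numbers is understood to include $p\nmid g_1g_2$. Put
$$N_g(b,f;a,d)(x)=\#\{p\le x:~p\equiv b\md f,~\ord_g(p)\equiv a\md d\}.$$
Under GRH the primes counted here have a density $\delta_g(b,f;a,d)$. Our
subject is the size of
$$E_g(x)=N_g(b,f;a,d)(x)-\delta_g(b,f;a,d)\Li(x).$$
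\indent The odd classes modulo $4$ were first treated by Chinen and Murata
\cite{CM}, for positive integers $g$ that are not powers. Moree \cite{M1} dealt
with all rational $g$. His main results, Theorems 1 and 2 of \cite{M1}, show
under GRH that, for $s\ge2$,
\begin{equation}
\label{dens4}
\delta_g(1,2^s;1,4)=\delta_g(1,2^s;3,4),\qquad
\delta_g(3,4;1,4)-\delta_g(3,4;3,4)=\frac{\Delta_g}{2},
\end{equation}
with an explicit constant $\Delta_g$, and that for these four sets
\begin{equation}
\label{moree}
E_g(x)\ll \log|g_1g_2|\,\frac{x}{\log^{3/2}x}.
\end{equation}
The extensions to every modulus \cite{M2} and to number fields \cite{Ziegler}
save the same power of $\log x$. In the related problem of counting the primes
with $r_g(p)=1$, Hooley's error term \cite{Hooley} is
$O_g(x\log\log x/\log^2x)$. For almost all $g$ in short ranges an arbitrary
power of $\log x$ can be saved there unconditionally, see Stephens
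\cite{Stephens} and Klurman, Shparlinski and Ter\"av\"ainen \cite{KST}.

Our first result determines the correct power of $x$ for almost all $g$. From
now on $x\ge3$ and $\epsilon>0$. Implied constants depend at most on $d$ and
$\epsilon$, so all estimates are uniform in $a$, $b$, $f$ and $g$.

\begin{Thm} {\rm (GRH)}.
\label{main1}
If $H\ge x^{9/5}$, then
$$\frac1H\sum_{\substack{g\in\mathbb Z\\ 2\le|g|\le H}}E_g(x)^2\ll
x^{1+\epsilon}\log^2H.$$
\end{Thm}

The power of $x$ cannot be lowered. Indeed, for $f=1$ the errors belonging to
the $d$ classes $a$ add up to $\pi(x)-\Li(x)+O(\log|g_1g_2|)$, and
$\pi(x)-\Li(x)=\Omega(\sqrt x/\log x)$ by Littlewood's theorem. Theorem
\ref{main1}, (\ref{dens4}) and Chebyshev's inequality give at once:

\begin{Cor} {\rm (GRH)}.
\label{cor4}
Let $s\ge2$ and $x^{9/5}\le H\le\exp(x^{\epsilon/4})$. For all but
$O(Hx^{-\epsilon})$ integers $g$ with $2\le|g|\le H$ we have
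\begin{align*}
N_g(1,2^s;1,4)(x)-N_g(1,2^s;3,4)(x)&=O(x^{1/2+\epsilon}),\\
N_g(3,4;1,4)(x)-N_g(3,4;3,4)(x)&=\frac{\Delta_g}{2}\Li(x)+O(x^{1/2+\epsilon}).
\end{align*}
\end{Cor}

The second result applies to arbitrary sets of rational bases, however sparse.
Call $g$ and $g'$ {\it dependent} if $g^i=g'^j$ for some non-zero integers $i$
and $j$. This is an equivalence relation, and we call its classes
{\it families}.

\begin{Thm} {\rm (GRH)}.
\label{main2}
Let $L\ge1$ and let $\mathcal G$ consist of $K\ge1$ rational numbers from
distinct families, each satisfying $\log|g_1g_2|\le L$.\\
{\rm i)} If $KL\le x^{1/15}$, then
$$\sum_{g\in\mathcal G}|E_g(x)|\ll\frac{x\log(KL\log x)}{\log^2x}.$$
{\rm ii)} For all $K$ and $L$,
$$\sum_{g\in\mathcal G}|E_g(x)|\ll L\big(K^{4/5}x+Kx^{5/6+\epsilon}\big).$$
\end{Thm}

For $K=1$ the restriction in part i) can be dropped, since the bound is trivial
when $L>x^{1/15}$. Thus (\ref{moree}) can be replaced, for every $g$, by
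\begin{equation}
\label{single}
E_g(x)\ll\frac{x}{\log^2x}\big(\log\log x+\log\log(3|g_1g_2|)\big).
\end{equation}
This case is the analogue of the uniform version of Hooley's theorem due to Fan
and Pollack \cite{FP}. The point of part i) is that the bound depends only
logarithmically on $K$, which forces a power saving outside very few families.

\begin{Cor} {\rm (GRH)}.
\label{few}
Let $L\ge1$ and consider the rational numbers $g$ with $\log|g_1g_2|\le L$.\\
{\rm i)} If $K$ is a positive integer with $KL\le x^{1/15}$, then
$E_g(x)\ll x/(K\log x)$ for all $g$ outside at most $K-1$ families.\\
{\rm ii)} We have $E_g(x)\ll Lx^{5/6+\epsilon}$ for all $g$ outside at most
$x^{5/6}$ families.
\end{Cor}

In Section \ref{index} we show that these results persist when the index is
restricted to an arbitrary set. They therefore cover the index in a residue
class, and Artin's primitive root problem as well.

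One would like to have $E_g(x)\ll_g x^{1/2+\epsilon}$ for each fixed $g$. We do
not prove this. The exceptional sets above depend on $x$, and for a prescribed
$g$ we have nothing better than (\ref{single}). By Proposition \ref{reduction}
below, a power saving for a prescribed $g$ would follow from one for the number
of $p\le x$ whose index has a prime factor exceeding $x^{1/2-\eta}$, for some
$\eta>0$.

By GRH we mean the Riemann Hypothesis for all Dedekind zeta functions. Proofs
of it have been announced very recently, see \cite{Liu} and the work of OpenAI
on which that paper builds. We have not checked them and keep the label GRH. If
they are correct, then (\ref{moree}) and all results of this paper are
unconditional.

Averaging over $g$ by means of characters and the large sieve goes back to
Goldfeld \cite{Goldfeld} and Stephens \cite{Stephens}. With the classical large
sieve our proof of Theorem \ref{main1} would require $H\ge x^2$. To get below
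this we use Proposition \ref{sieve}, a large sieve for characters of order $k$.
Such inequalities are known for fixed $k$, see Heath-Brown \cite{HB2}, Baier and
Young \cite{BY} and de Faveri \cite{dF}, and we borrow the use of Poisson
summation from this line of work. We need $k$ as large as $x^{1/5}$, and obtain
the uniformity from GRH. Theorem \ref{main2} combines Hooley's method with a
lemma of Matthews \cite{Matthews}, which was applied to Artin's conjecture by
Gupta and Murty \cite{GM} and Heath-Brown \cite{HB1}, and with the idea of
Gallagher's larger sieve \cite{Gallagher}.

\section{Preliminaries}
\label{prelim}
In this section $f\le x$, $L\ge1$ and $\log|g_1g_2|\le L$. We write $\tau$ for
the divisor function.

\subsection{The order in terms of divisors of the index}
For $n\ge1$ and $u\in\mathbb Z$ put
\begin{equation}
\label{defc}
c(n,u)=\sum_{\substack{e\mid n\\ eu\equiv a\md d}}\mu(e).
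\end{equation}
This depends on $u$ only modulo $d$, and $|c(n,u)|\le\tau(n)$. The following
inversion is of the kind used for the index by Pappalardi \cite{Pappalardi}.

\begin{Lem}
\label{inversion}
Let $t\mid p-1$. The sum $\sum_{n\mid t}c(n,(p-1)/n)$ equals $1$ if
$(p-1)/t\equiv a\md d$, and $0$ otherwise.
\end{Lem}
{\it Proof}. Write $n=ev$. The condition in (\ref{defc}) becomes
$(p-1)/v\equiv a\md d$, and each $v\mid t$ satisfying it receives the weight
$\sum_{e\mid t/v}\mu(e)$. This is $1$ for $v=t$ and $0$ for the other $v$.
\qed\\

For $t=r_g(p)$ the sum in Lemma \ref{inversion} detects the condition
$\ord_g(p)\equiv a\md d$.

\subsection{Kummer fields}
For $n\mid M$ let $K_{M,n}=\Q(\zeta_M,g^{1/n})$. Let $h$ be the largest integer
such that $|g|$ is an $h$-th power in $\Q$, so that $h\ll L$. The degree
$[K_{M,n}:\Q(\zeta_M)]$ divides $n$, and by \cite[Lemma 1]{M1}
\begin{equation}
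\label{degree}
[K_{M,n}:\Q(\zeta_M)]\ge\frac{n}{2h}.
\end{equation}
We also use two facts from \cite[Proposition 6 and Th\'eor\`eme 4]{Serre}. Let
$F/\Q$ be Galois of degree $n_F$ and unramified at the primes not dividing $m$.
Then its discriminant satisfies
\begin{equation}
\label{disc}
\log|d_F|\le n_F\log(n_Fm).
\end{equation}
Furthermore, under GRH, the number of unramified $p\le x$ whose Frobenius is a
given central element of ${\rm Gal}(F/\Q)$ equals
\begin{equation}
\label{cheb}
\frac{\Li(x)}{n_F}+O\big(\sqrt x\log(xn_Fm)\big).
\end{equation}

Let $P(n,u)$ be the set of primes with $p\equiv b\md f$ and
$p\equiv1+nu\md{dn}$. The second congruence says that $n\mid p-1$ and
$(p-1)/n\equiv u\md d$.

\begin{Lem} {\rm (GRH)}.
\label{kummer}
For $e\mid n$ there are numbers $\gamma_g(n,u;e)\ge0$, independent of $x$, such
that for $n\le x$
$$\#\{p\le x:~p\in P(n,u),~e\mid r_g(p)\}
=\gamma_g(n,u;e)\Li(x)+O\big(\sqrt x(L+\log x)\big).$$
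The numbers $\gamma_g(n,u)=\gamma_g(n,u;n)$ have the following properties.\\
{\rm i)} We have $\gamma_g(n,u)\ll L/(n\varphi(n))$.\\
{\rm ii)} If $h=1$ and $e=(n,2)$, then
$\gamma_g(n,u)=\frac en\gamma_g(n,u;e)$.
\end{Lem}
{\it Proof}. Let $M$ be the least common multiple of $f$ and $dn$. If the two
congruences do not define a reduced class modulo $M$, then $P(n,u)$ has at most
one element and we take $\gamma_g(n,u;e)=0$. Suppose they define the reduced
class $\ell\md M$, and note that $\ell\equiv1\md n$. A prime $p\nmid Mg_1g_2$
satisfies $e\mid r_g(p)$ exactly when it splits completely in $K_{e,e}$. So it
is counted exactly when its Frobenius in $K_{M,e}$ maps $\zeta_M$ to
$\zeta_M^\ell$ and fixes $g^{1/e}$. There is at most one such automorphism. It is
central, being determined by its restriction to the abelian field $\Q(\zeta_M)$
and its triviality on the normal field $K_{e,e}$. Put
$\gamma_g(n,u;e)=1/[K_{M,e}:\Q]$ if it exists and $\gamma_g(n,u;e)=0$ if not.
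The asymptotic formula now follows from (\ref{cheb}), and i) from
(\ref{degree}).

For ii) we claim that $[K_{M,n}:K_{M,e}]=n/e$. By (\ref{degree}) the degree of
$K_{M,n}$ over $\Q(\zeta_M)$ is $n$ or $n/2$. In the first case the claim is
clear. In the second case $e=2$, and the Galois group multiplies $g^{1/n}$ by
$(n/2)$-th roots of unity. It therefore fixes $\sqrt g$, so
$K_{M,2}=\Q(\zeta_M)$ and the claim holds again. Hence $Y^{n/e}-g^{1/e}$ is
irreducible over $K_{M,e}$, and every automorphism of $K_{M,e}$ fixing $g^{1/e}$
extends to an automorphism of $K_{M,n}$ fixing $g^{1/n}$. This gives ii). \qed\\

The case $d=f=1$ of Lemma \ref{kummer} shows that, for $n\le x$,
\begin{equation}
\label{divisible}
\#\{p\le x:~n\mid r_g(p)\}\ll\frac{Lx}{n\varphi(n)}+\sqrt x(L+\log x).
\end{equation}
We define
\begin{equation}
\label{series}
\delta_g=\delta_g(b,f;a,d)=\sum_{n=1}^\infty\sum_{u\md d}c(n,u)\gamma_g(n,u).
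\end{equation}
By Lemma \ref{kummer} i) the terms with $n>y$ contribute $O(Ly^{-1+\epsilon})$.
For the moment $E_g(x)$ is formed with this $\delta_g$. That it is the density
will come out of the proof of Theorem \ref{main2}.

\subsection{Primes of large index}
Let $B_g(z)$ be the number of $p\le x$ for which $r_g(p)$ has a prime factor
exceeding $z$.

\begin{Prop} {\rm (GRH)}.
\label{reduction}
For $x^{1/3}\le z\le\sqrt x$ we have
$$|E_g(x)|\le B_g(z)+O\big(Lz\sqrt x+Lx^{5/6+\epsilon}\big).$$
\end{Prop}
{\it Proof}. Put $y=x^{1/3}$. Let $p\le x$ run over the primes with
$p\equiv b\md f$ and $p\nmid g_1g_2$. Let $I(p)$ be $1$ if
$\ord_g(p)\equiv a\md d$ and $0$ otherwise, and put
$$I_y(p)=\sum_{n\mid r_g(p),~n\le y}c\Big(n,\frac{p-1}{n}\Big).$$
By Lemma \ref{kummer} and (\ref{series}),
$$\sum_pI_y(p)=\delta_g\Li(x)
+O\big(Lxy^{-1+\epsilon}+Ly^{1+\epsilon}\sqrt x\log x\big)
=\delta_g\Li(x)+O(Lx^{5/6+\epsilon}).$$
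It remains to compare $I_y(p)$ with $I(p)$. Let $t$ be the largest divisor of
$r_g(p)$ that has no prime factor exceeding $y$.

Suppose that $t>y$. Then $t$ has a divisor in $(\sqrt y,y]$. Indeed, either it
has a prime factor there, or we may multiply its prime factors together, one at
a time, until the product first exceeds $\sqrt y$. By (\ref{divisible}) there
are $O(Lx^{5/6}\log x)$ such $p$. As $|I_y(p)|\le\tau(p-1)^2$, their
contribution to $\sum_p|I(p)-I_y(p)|$ is $O(Lx^{5/6+\epsilon})$.

Suppose that $t\le y$. Then the divisors $n\le y$ of $r_g(p)$ are precisely the
divisors of $t$. By Lemma \ref{inversion} we have $I_y(p)\in\{0,1\}$, and
$I_y(p)=I(p)$ if $t=r_g(p)$. So these primes contribute at most $B_g(y)$.

Finally, summing (\ref{divisible}) over the $O(z/\log x)$ primes $n$ in $(y,z]$
gives $B_g(y)\le B_g(z)+O(Lx^{2/3}+Lz\sqrt x)$. \qed\\

The first part of the next lemma is in \cite{Hooley}, the second in
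\cite{Matthews}. We include the proof to exhibit the dependence on $L$.

\begin{Lem}
\label{small}
Let $m\ge1$.\\
{\rm i)} There are $O(Lm^2)$ primes with $\ord_g(p)\le m$.\\
{\rm ii)} Let $g'=g_1'/g_2'$ lie outside the family of $g$, with
$\log|g_1'g_2'|\le L$. There are $O(Lm^{3/2})$ primes modulo which $g$ and $g'$
are units generating a group of order at most $m$.
\end{Lem}
{\it Proof}. In i), $p$ divides one of the non-zero integers $g_1^i-g_2^i$ with
$1\le i\le m$, and each of these has $O(Lm)$ prime factors. In ii), two of the
numbers $g^ig'^j$ with $0\le i,j\le\sqrt m$ are congruent modulo $p$. So $p$
divides the numerator of $g^ig'^j-1$ for some $(i,j)\ne(0,0)$ with
$|i|,|j|\le\sqrt m$. These $O(m)$ numerators are non-zero and have
$O(L\sqrt m)$ prime factors each. \qed

\section{A large sieve for characters of given order}
Let $k\ge3$ and $X\ge2$, and let $\mathcal X$ be the set of Dirichlet characters
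of order $k$ whose modulus is a prime in $(X,2X]$. We denote the moduli of
$\chi,\chi',\chi_1,\chi_2$ by $p,p',p_1,p_2$. They are all congruent to
$1\md k$, and each carries $\varphi(k)$ characters of order $k$. Hence
$\#\mathcal X\le2X$, and we may assume that $k<2X$. The implied constants in
this section do not depend on $k$.

\begin{Lem} {\rm (GRH)}.
\label{correlation}
For $\chi_1,\chi_2\in\mathcal X$ put
$$V(\chi_1,\chi_2)=\sum_{\chi'\in\mathcal X}
\chi_1(p')\overline{\chi_2}(p')\,\overline{\chi'}(p_1)\chi'(p_2).$$
If $p_1\ne p_2$, then $V(\chi_1,\chi_2)\ll kX^{1/2+\epsilon}$.
\end{Lem}
{\it Proof}. Put $\psi=\chi_1\overline{\chi_2}$ and $v=p_2/p_1$. Let
$p'\equiv1\md k$ be different from $p_1$ and $p_2$, and let $e\mid k$. The sum
of $\chi'(v)$ over the characters modulo $p'$ of order dividing $e$ equals $e$
if $v$ is an $e$-th power modulo $p'$, and $0$ otherwise. By M\"obius inversion,
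\begin{equation}
\label{Vsum}
V(\chi_1,\chi_2)=\sum_{e\mid k}\mu(k/e)\,e\,S_e,
\end{equation}
where $S_e$ is the sum of $\psi(p')$ over the primes $p'\in(X,2X]$ that split
completely in $F=\Q(\zeta_k,v^{1/e})$. Here $v^{1/e}$ is the positive root.

We claim that the Hecke character $\psi_F=\psi\circ N_{F/\Q}$ is non-trivial.
Otherwise $\psi$, viewed as a Galois character, factors through
${\rm Gal}(F/\Q)$. An element $\sigma$ of ${\rm Gal}(F/\Q(\zeta_k))$ multiplies
$v^{1/e}$ by a root of unity, so its conjugate under complex conjugation is
$\sigma^{-1}$. Thus $\psi(\sigma)^2=1$. Since $p_1\nmid k$, this applies to every
$\sigma$ in an inertia group at $p_1$. But the restriction of $\psi$ to that
group has the same order as $\chi_1$, namely $k\ge3$. This contradiction proves
the claim.

The primitive $L$-function of $\psi_F$ is therefore entire. It is one of the
Hecke factors of the Dedekind zeta function of an abelian extension of $F$, so
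it satisfies the Riemann Hypothesis. Its degree over $\Q$ is $n_F\le k^2$, and
its conductor is at most $|d_F|(p_1p_2)^{n_F}$. By (\ref{disc}), with
$m=kp_1p_2$, its analytic conductor $\mathfrak q$ satisfies
$\log\mathfrak q\ll n_F\log X$. The prime number theorem under GRH
\cite[Theorem 5.15]{IK} gives, for $X\le t\le2X$,
$$\sum_{N\mathfrak a\le t}\psi_F(\mathfrak a)\Lambda_F(\mathfrak a)
\ll\sqrt t\,(\log t)\log(t^{n_F}\mathfrak q)\ll n_F\sqrt X\log^2X,$$
with absolute constants. The ideals whose norm is not prime, and those above the
prime divisors of $kp_1p_2$, contribute $O(n_F\sqrt X\log X)$. As $F$ is Galois,
the others lie above completely split primes $p'$, and each such $p'$
contributes $n_F\psi(p')\log p'$. Dividing by $n_F$ and summing by parts, we get
$S_e\ll\sqrt X\log X$. Now use (\ref{Vsum}) and $\sum_{e\mid k}e\ll k\log k$.
\qed

\begin{Prop} {\rm (GRH)}.
\label{sieve}
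For $H\ge X$ and arbitrary complex numbers $\alpha_\chi$,
$$\sum_{|n|\le H}\Big|\sum_{\chi\in\mathcal X}\alpha_\chi\chi(n)\Big|^2\ll
\big(H+k^{1/2}H^{1/4}X^{5/4+\epsilon}\big)\sum_{\chi\in\mathcal X}|\alpha_\chi|^2.$$
\end{Prop}
{\it Proof}. We may assume that $\sum|\alpha_\chi|^2=1$ and $\epsilon<1/2$. We
use the weight
$$w(t)=\Big(\frac{\sin(\pi t/2)}{\pi t/2}\Big)^2,\quad
\text{with Fourier transform}\quad\widehat w(\xi)=2\max(0,1-2|\xi|).$$
Since $w\ge0$, and $w\ge4/\pi^2$ on $[-1,1]$, it suffices to bound
\begin{equation}
\label{smoothed}
\sum_{\chi,\chi'\in\mathcal X}\alpha_\chi\overline{\alpha_{\chi'}}
\sum_{n\in\mathbb Z}w(n/H)\chi(n)\overline{\chi'}(n).
\end{equation}
The sum of $w(n/H)$ over a residue class modulo $p\le2X$ is $O(H/p)$. So by
orthogonality the terms with $p=p'$ contribute
$$\sum_p\sum_{n\in\mathbb Z}w(n/H)
\Big|\sum_{\substack{\chi\in\mathcal X\\ \chi\bmod p}}\alpha_\chi\chi(n)\Big|^2\ll H.$$

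If $p\ne p'$, then $\chi\overline{\chi'}$ is primitive modulo $pp'$. Its Gauss
sum is $\chi(p')\overline{\chi'}(p)G(\chi)G(\overline{\chi'})$, where $G(\chi)$
denotes the Gauss sum of $\chi$. By Poisson summation the inner sum in
(\ref{smoothed}) equals
$$\frac{H}{pp'}\chi(p')\overline{\chi'}(p)G(\chi)G(\overline{\chi'})
\sum_{0<|j|\le J}\overline\chi(j)\chi'(j)\,\widehat w\Big(\frac{jH}{pp'}\Big),
\qquad J=\frac{2X^2}{H}.$$
We have $J\le 2X$, and may assume that $J\ge1$. The last expression vanishes for
$p=p'$, so we can sum it over all pairs $\chi,\chi'$. To separate $p$ from $p'$
we use
$$\max(0,1-t)=\frac1{2\pi i}\int_{{\rm Re}\,s=\epsilon}
\frac{t^{-s}\,ds}{s(s+1)}\qquad(t>0),$$
with $t=2|j|H/(pp')$. The integral converges absolutely and
$|(2|j|H)^{-s}|\le1$. Thus the terms with $p\ne p'$ in (\ref{smoothed})
contribute $O(H\sup_sZ(s))$, where
$$Z(s)=\sum_{0<|j|\le J}\sum_{\chi'}|A'_{\chi'}|
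\Big|\sum_\chi A_\chi\overline\chi(j)\chi(p')\overline{\chi'}(p)\Big|,$$
$$A_\chi=\alpha_\chi G(\chi)p^{s-1},\qquad
A'_{\chi'}=\overline{\alpha_{\chi'}}\,G(\overline{\chi'})p'^{\,s-1}.$$
Both $\sum|A_\chi|^2$ and $\sum|A'_{\chi'}|^2$ are at most
$\kappa=X^{2\epsilon-1}$. We apply Cauchy's inequality in the variables $j$ and
$\chi'$ together. After expanding the square, the sums over these two variables
separate, and we obtain
$$Z(s)^2\le2J\kappa\sum_{\chi_1,\chi_2}|A_{\chi_1}A_{\chi_2}|\,
|U(\chi_1,\chi_2)|\,|V(\chi_1,\chi_2)|,$$
where $U(\chi_1,\chi_2)=\sum_{0<|j|\le J}\overline{\chi_1}(j)\chi_2(j)$.

For $p_1=p_2$ we use the trivial bound $UV\ll JX$. Fewer than $k$ characters
share a modulus, so these terms contribute $O(kJX\kappa)$ to the double sum.
For $p_1\ne p_2$ the character $\overline{\chi_1}\chi_2$ is primitive, of
conductor $p_1p_2\le4X^2$. The Lindel\"of bound
$L(\sigma+it,\overline{\chi_1}\chi_2)\ll(X(1+|t|))^\epsilon$ for $\sigma\ge1/2$,
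a consequence of GRH \cite[\S5.7]{IK}, and Perron's formula give
$U\ll J^{1/2}X^\epsilon$. By Lemma \ref{correlation} and
$(\sum|A_\chi|)^2\le2X\kappa$, these terms contribute
$O(kJ^{1/2}X^{3/2+2\epsilon}\kappa)$. As $J\le2X$, this bound absorbs the
previous one. Hence
$$HZ(s)\ll Hk^{1/2}J^{3/4}X^{3/4+\epsilon}\kappa
\ll k^{1/2}H^{1/4}X^{5/4+3\epsilon}.$$
On replacing $\epsilon$ by $\epsilon/3$ the proof is complete. \qed

\section{Proof of the main results}
We begin with Theorem \ref{main2}, because it is needed for the perfect powers
in Theorem \ref{main1}. Both theorems are trivial for bounded $x$, so we take
$x$ large.\\

\noindent{\it Proof of Theorem} \ref{main2}. Assume first that $f\le x$. For
$p\le x$ and $q\mid p-1$ let $\lambda(p,q)$ be the number of $g\in\mathcal G$
with $q\mid r_g(p)$. All these $g$ lie in the group of $q$-th powers modulo $p$,
which has order less than $x/q$. We will take $z\ge x^{1/3}$, so that each $p$
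occurs in at most two pairs $(p,q)$ with $q>z$.

i) Put $W=KL\log^2x$ and $z=\sqrt x/W$. By Proposition \ref{reduction},
$$\sum_{g\in\mathcal G}|E_g(x)|\le\sum_{g\in\mathcal G}B_g(z)
+O\Big(\frac{x}{\log^2x}\Big).$$
If $r_g(p)$ has a prime factor exceeding $W\sqrt x$, then $\ord_g(p)\le z$. By
Lemma \ref{small} i) this happens for $O(KLz^2)=O(x/\log^2x)$ pairs $(g,p)$.
What remains of $\sum_gB_g(z)$ is at most
$$\sum_{z<q\le W\sqrt x}\ \sum_{\substack{p\le x\\ p\equiv1\md q}}\lambda(p,q)
\le\sum_{z<q\le W\sqrt x}\ \sum_{\substack{p\le x\\ p\equiv1\md q}}
\left(1+\binom{\lambda(p,q)}{2}\right).$$
By the Brun--Titchmarsh inequality and Mertens' theorem, the terms $1$ contribute
$$\ll\frac{x}{\log x}\sum_{z<q\le W\sqrt x}\frac1q\ll\frac{x\log W}{\log^2x}.$$
The binomial coefficient counts pairs $g,g'$ from $\mathcal G$ that generate a
group of order at most $W\sqrt x$ modulo $p$. By Lemma \ref{small} ii) these
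terms contribute
$$\ll K^2L(W\sqrt x)^{3/2}\le(KL)^{7/2}x^{3/4}\log^3x\le x^{59/60}\log^3x.$$
This proves i).

ii) Put $D=\min(K^{1/5},x^{1/6})$, $z=\sqrt x/D$, $m=D\sqrt x$ and
$J=\lceil\sqrt x/D^3\rceil$. Let $\Lambda$ be the sum of $\lambda=\lambda(p,q)$
over the at most $2x$ pairs with $q>z$, so that $\sum_gB_g(z)\le\Lambda$. Fix
such a pair, and consider the numbers $g^j$ with $g\in\mathcal G$,
$q\mid r_g(p)$ and $1\le j\le J$. They are $\lambda J$ distinct rational
numbers, and they occupy at most $m$ classes modulo $p$. So at least
$\lambda^2J^2/m-\lambda J$ ordered pairs of distinct ones are congruent modulo
$p$. On the other hand, two distinct numbers $g^j$ and $g'^{j'}$ are congruent
modulo only $O(JL)$ primes. Summing over $(p,q)$, we find that
$$\frac{J^2}{m}\sum\lambda^2\ll J\Lambda+K^2J^3L.$$
Since $\Lambda^2\le2x\sum\lambda^2$, it follows that
$$\Lambda\ll\frac{xm}{J}+K\sqrt{xmJL}\ll xD^4+\frac{KLx}{D}
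\ll L\big(K^{4/5}x+Kx^{5/6}\big).$$
As $KLz\sqrt x=KLx/D$, Proposition \ref{reduction} now gives ii).

Taking $K=1$ in i) and letting $x\to\infty$, we see that (\ref{series}) is the
density of the primes counted by $N_g(b,f;a,d)(x)$. In particular
$0\le\delta_g\le1/\varphi(f)$. So for $f>x$ we have $E_g(x)=O(1)$, and both
theorems are trivial. \qed\\

\noindent{\it Proof of Corollary} \ref{few}. Suppose that $K$ families each
contain a $g$ with $\log|g_1g_2|\le L$ and $|E_g(x)|>Cx/(K\log x)$. Choosing one
such $g$ from each family contradicts Theorem \ref{main2} i) if $C$ is large
enough. Part ii) follows in the same way from Theorem \ref{main2} ii), with
$K=\lceil x^{5/6}\rceil$. \qed\\

\noindent{\it Proof of Theorem} \ref{main1}. We may assume that $f\le x$. Let
$g$ be an integer with $2\le|g|\le H$. For $n\mid p-1$, the average of $\chi(g)$
over the $n$ characters modulo $p$ of order dividing $n$ is $1$ if
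$n\mid r_g(p)$ and $0$ otherwise (also if $p\mid g$). Hence Lemma
\ref{inversion} gives
$$N_g(b,f;a,d)(x)=\sum_{k\ge1}T_k(g),\qquad
T_k(g)=\sum_{\substack{p\le x,~k\mid p-1\\ p\equiv b\md f}}\beta_p(k)
\sum_{\substack{\chi\bmod p\\ \chi\text{ of order }k}}\chi(g),$$
where
\begin{equation}
\label{beta}
\beta_p(k)=\sum_{k\mid n,~n\mid p-1}\frac1n\,c\Big(n,\frac{p-1}{n}\Big),
\qquad|\beta_p(k)|\le\frac{\tau(p-1)^2}{k}\ll\frac{x^\epsilon}{k}.
\end{equation}
The coefficients $\beta_p(k)$ do not depend on $g$. Write
$\|T\|^2=\sum_{2\le|g|\le H}|T(g)|^2$ and put $R=x^{1/5}$. In what follows the
value of $\epsilon$ may change from line to line.

{\it Orders $1$ and $2$}. Interchanging the summations, we have
$$T_1(g)+T_2(g)=\sum_{n\le x}\sum_{u\md d}c(n,u)\frac{(n,2)}{n}\,
\#\{p\le x:~p\in P(n,u),~(n,2)\mid r_g(p)\}.$$
If $h=1$, then Lemma \ref{kummer}, including part ii), together with
(\ref{series}) and $\sum_{n\le x}\tau(n)/n\ll\log^2x$, shows that
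\begin{equation}
\label{low}
T_1(g)+T_2(g)=\delta_g\Li(x)+O(x^{1/2+\epsilon}\log H).
\end{equation}

{\it Orders $3\le k\le R$}. We split the primes in $T_k$ into $O(\log x)$
intervals $(X,2X]$ with $2\le X\le x$. By (\ref{beta}) the squares of the
coefficients belonging to one interval add up to $O(x^{1+\epsilon}/k^2)$.
Moreover,
$$k^{1/2}X^{5/4}\le x^{27/20}\le H^{3/4}.$$
Proposition \ref{sieve} therefore yields
$\|T_k\|\ll H^{1/2}x^{1/2+\epsilon}/k$. By the triangle inequality,
\begin{equation}
\label{middle}
\Big\|\sum_{3\le k\le R}T_k\Big\|^2\ll Hx^{1+\epsilon}.
\end{equation}

{\it Orders $k>R$}. All characters that occur are primitive and distinct, of
conductor at most $x$. The dual form of the classical large sieve
\cite[Theorem 7.13]{IK} and (\ref{beta}) give
\begin{equation}
\label{high}
\Big\|\sum_{k>R}T_k\Big\|^2\ll(H+x^2)\sum_{p\le x}
\sum_{\substack{k\mid p-1\\ k>R}}\varphi(k)|\beta_p(k)|^2
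\ll(H+x^2)\frac{x^{1+\epsilon}}{R}\ll Hx^{1+\epsilon}.
\end{equation}

By (\ref{low}), (\ref{middle}) and (\ref{high}), the integers with $h=1$
contribute $O(Hx^{1+\epsilon}\log^2H)$ to $\sum E_g(x)^2$.

{\it Perfect powers}. There remain the $O(\sqrt H)$ integers with $h>1$. If
$H\ge x^2$, the trivial bound $E_g(x)\ll x$ shows that they contribute
$O(\sqrt Hx^2)=O(Hx)$. If $H<x^2$, we apply Corollary \ref{few} i) with
$L=2\log x$ and $K=\lfloor x^{1/16}\rfloor$. Each family contains $O(\log x)$
integers with $|g|\le H$, so the contribution is
$$\ll Kx^2\log x+\sqrt H\,x^{15/8}\ll Hx,$$
because $H\ge x^{9/5}\ge x^{7/4}$. This completes the proof. \qed

\section{Conditions on the index}
\label{index}
Let $S$ be any set of positive integers. Under GRH the primes with
$$p\equiv b\md f,\qquad\ord_g(p)\equiv a\md d,\qquad r_g(p)\in S$$
can be counted with the same accuracy.

\begin{Thm} {\rm (GRH)}.
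\label{main3}
These primes have a density. If $E_g(x)$ denotes the corresponding error term,
then Theorems {\rm\ref{main1}} and {\rm\ref{main2}} and Corollary
{\rm\ref{few}} hold, with implied constants independent of $S$.
\end{Thm}
{\it Proof}. Add the condition $n/e\in S$ to the sum (\ref{defc}). The new
$c(n,u)$ is again periodic in $u$ modulo $d$ and bounded by $\tau(n)$. By the
proof of Lemma \ref{inversion}, the sum $\sum_{n\mid t}c(n,(p-1)/n)$ now equals
$1$ if $t\in S$ and $(p-1)/t\equiv a\md d$, and $0$ otherwise. No other property
of $c(n,u)$ has been used. \qed\\

\noindent{\bf Example}. (GRH). Take $d=f=1$ and $S=\{1\}$, and let $A(g)$ be
Hooley's density of the primes having $g$ as a primitive root. Then, for
$H\ge x^{9/5}$,
$$\frac1H\sum_{2\le|g|\le H}\Big(\#\{p\le x:~r_g(p)=1\}-A(g)\Li(x)\Big)^2
\ll x^{1+\epsilon}\log^2H.$$

\end{document}
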